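\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The exact order of convergence of the Neumann numerical\\
boundary condition for transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, we determine the order of convergence in $\ell^\infty$ of explicit two time
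level schemes for the transport equation on an interval, when extrapolation of order $k_b$ is
used at the outflow boundary. The scheme is only assumed to be $\ell^2$-stable and of order
$k$. For smooth solutions the order is exactly $\min(k,k_b-\sigma)$, where $\sigma\in[0,1/2)$
is given by an explicit formula. The loss $\sigma$ vanishes for all dissipative schemes, but it
can be arbitrarily close to $1/2$, so the expected order $\min(k,k_b)$ is false in general. We
also obtain the sharp rate for data in $H^s$, for every $s>1/2$.
\end{abstract}

\section{Introduction}

A finite difference scheme for a transport equation usually reads values that lie downstream of
the cell being updated. Near an outflow boundary these values have to be manufactured, since the
continuous problem provides no condition there. The usual recipe is extrapolation, that is, a
Neumann type condition of some order $k_b$. Its stability goes back to Kreiss and Goldberg
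\cite{Kre66,Gol77}, see also \cite{GT81}, and convergence in $\ell^2$ belongs to the theory of
Gustafsson \cite{Gus75}. The main reason for preferring extrapolation to a Dirichlet condition
is pointwise accuracy, however, and this raises the question of the order of convergence in
$\ell^\infty$.

For an arbitrary $\ell^2$-stable explicit scheme of order $k$ with two time levels, Coulombel
and Lagouti\`ere \cite{CL20} obtained the rate $\min(k,k_b)-1/2$ for data in $H^{k+1}$. They
regarded $\min(k,k_b)$ as the expected rate. Boutin, Nguyen, Sylla, Tran-Tien and Coulombel
\cite{BNSTC21} extended the rate $\min(k,k_b)-1/2$ to nonzero inflow data. Using boundary layer
expansions, for which we also refer to \cite{BC17}, they reached the rate $k_b$ on a half-line,
for $k_b<k$, and under an additional assumption on the roots of the characteristic equation.
They left open the natural case $k_b=k$. To our knowledge, these are the best available
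convergence estimates. Later related works deal with Green's functions on a half-line
\cite{Coe23} and with large time growth on an interval \cite{BCF25}.

We settle the question on the interval, for all $k$ and $k_b\ge1$, under the sole assumption of
\cite{CL20}. For data in $H^s$, $s>1/2$, the optimal exponent is
\[
\min\Big(k,\ \frac{k}{k+1}\Big(s-\frac12\Big),\ k_b-\sigma\Big),
\]
with an unavoidable logarithmic factor in the interior error when $s=k+3/2$. The number
$\sigma\in[0,1/2)$ depends only on the scheme. For $s=k+1$, this improves on \cite{CL20} for
every scheme. We show that $\sigma$ can be positive, even for a scheme that is stable in
$\ell^\infty(\Z)$, and that $1/2$ is the best bound for $\sigma$ over all schemes.

The proof combines the $\ell^2$ stability estimate of \cite{CL20} with a normal mode analysis in
the tradition of \cite{GKS72}. The use of reflection matrices for two boundaries is found in
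Trefethen \cite{Tre85}. The exponent $\frac{k}{k+1}(s-\frac12)$ is the one predicted by the
classical theory on the whole line \cite{BTW75}. The loss $\sigma$ is caused by glancing modes
of order at least three, and is a discrete counterpart of an amplification found by Williams
\cite{Wil00} in geometric optics.

The results are stated in Section \ref{s:main}. Section \ref{s:half} studies the two half-line
problems, and Section \ref{s:proof} contains the proofs of the upper and lower bounds. Examples
and a comparison with published experiments are given in Section \ref{s:ex}. An oscillatory
integral lemma is proved in Appendix \ref{app}.

\section{Main result}
\label{s:main}

Let $a>0$, $L\ge1$ and $U\in H^s(\R)$ with $s>1/2$. The function $u(t,x)=U(x-at)$ solves
$\partial_tu+a\,\partial_xu=0$ on $(0,L)$, with initial datum $U|_{(0,L)}$ and inflow datum
$U(-at)$. We fix $\lambda>0$ and, for a large integer $J$, we set
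\[
h:=\frac LJ,\quad x_j:=jh,\quad t^n:=n\lambda h,\quad \nu:=\lambda a,\quad
w_j^n:=\frac1h\int_{x_{j-1}}^{x_j}U(x-at^n)\,\dd x .
\]
Let $(D_-y)_j:=y_j-y_{j-1}$ and let $k_b\ge1$ be an integer. The scheme reads
\begin{equation}
\label{scheme}
\begin{cases}
u_j^0=w_j^0,\qquad u_j^{n+1}=\sum_{\ell=-r}^pa_\ell\,u_{j+\ell}^n, & j=1,\dots,J,\\
u_\ell^n=w_\ell^n, & \ell=1-r,\dots,0,\\
(D_-^{k_b}u^n)_{J+\ell}=0, & \ell=1,\dots,p.
\end{cases}
\end{equation}
The setting of \cite{CL20} is the case where $U$ vanishes on $\R^-$. Indeed, a function of
$H^{k+1}((0,L))$ whose derivatives of order $0,\dots,k$ vanish at $0$ extends to such a
$U\in H^{k+1}(\R)$, with a norm bound that is uniform in $L\ge1$. As in \cite{CL20}, we take
$p,r\ge1$ and we make one assumption on
\[
A(\kappa):=\sum_{\ell=-r}^pa_\ell\,\kappa^\ell .
\]

\begin{assumption}[Consistency and stability]
\label{as}
The $a_\ell$ are real, $a_{-r}a_p\neq0$, and $|A|\le1$ on the unit circle $\Sc$. For some
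integer $k\ge1$, we have $A(\e^{i\theta})=\e^{-i\nu\theta}+O(\theta^{k+1})$ as $\theta\to0$.
\end{assumption}

The largest such $k$ is finite, and we call it the \emph{exact order} of the scheme. We now
define $\sigma$. If $\omega\in\Sc$ and $|A(\omega)|=1$, we write
\[
A(\omega\,\e^{i\theta})=A(\omega)\big(1+\beta\,\theta^m+O(\theta^{m+1})\big),\qquad\beta\ne0 .
\]
When $m$ is odd, stability forces $\beta\in i\R$. We set
\[
m_\pm:=\frac m2\quad\text{if $m$ is even},\qquad
m_\pm:=\frac{m\pm\operatorname{sgn}\im\beta}2\quad\text{if $m$ is odd}.
\]
Let ${\mathcal Z}:=\{\omega\in\Sc:A(\omega)=1\}$. This finite set contains $1$, for which $m=1$,
$\beta=-i\nu$ and $m_+=0$. We call $\omega\in{\mathcal Z}$ a \emph{backward root} if $m=m_+=1$,
which means that the steady wave $\omega^j$ has negative group velocity. Finally,
\begin{equation}
\label{sigma}
\sigma_\pm:=\max_{\omega\in{\mathcal Z}}\frac{\max(m_\pm-1,0)}m,\qquad
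\sigma_*:=\max(\sigma_+,\sigma_-),\qquad
\sigma:=\begin{cases}\sigma_*&\text{if there is a backward root,}\\
\sigma_+&\text{otherwise.}\end{cases}
\end{equation}
These numbers lie in $[0,1/2)$ because $m_\pm\le(m+1)/2$. We also use the notation
\[
{\mathcal E}:=\max_{t^n\le T}\ \max_{1\le j\le J}|u_j^n-w_j^n|,\qquad
\eta_s(h):=\begin{cases}
h^{\frac k{k+1}(s-\frac12)}&\text{if }1/2<s<k+3/2,\\
h^k\,|\log h|^{1/2}&\text{if }s=k+3/2,\\
h^k&\text{if }s>k+3/2.\end{cases}
\]

\begin{theorem}[Convergence]
\label{thm1}
Let Assumption \ref{as} hold, and let $k_b\ge1$ and $s>1/2$. There exist $C,h_0>0$ such that,
for all $L\ge1$, $T\ge1$, $h=L/J\le h_0$ and $U\in H^s(\R)$, the solution to \eqref{scheme}
satisfies
\begin{equation}
\label{main}
{\mathcal E}\le C\,T\,\e^{CT/L}\,\big(\eta_s(h)+h^{k_b-\sigma}\big)\,\|U\|_{H^s(\R)} .
\end{equation}
\end{theorem}

Neither term in \eqref{main} can be improved, for any scheme, even with zero inflow data.

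\begin{theorem}[Optimality]
\label{thm2}
Let Assumption \ref{as} hold with exact order $k$, and let $k_b\ge1$ and $L\ge1$.
\begin{itemize}
\item[(i)] Let $s>1/2$ and $T\ge1$. There exists $c>0$ such that, for every large $J$, some $U$
supported in $(0,L)$ with $\|U\|_{H^s}=1$ gives ${\mathcal E}\ge c\,\eta_s(h)$.
\item[(ii)] For every nonzero $U\in{\mathcal C}_c^\infty((0,L))$, there exist $T\ge1$ and $c>0$
such that ${\mathcal E}\ge c\,h^{\min(k,k_b-\sigma)}$ for infinitely many $J$. If
$\sigma=\sigma_+$, this holds for all large $J$.
\end{itemize}
\end{theorem}

Thus the order for smooth solutions equals $\min(k,k_b)$ if and only if $k_b>k$ or $\sigma=0$.
We have $\sigma=0$ whenever all elements of ${\mathcal Z}$ have $m\le2$, and in particular for
dissipative schemes, for which ${\mathcal Z}=\{1\}$. For $s=k+1$ the optimal exponent is
\[
\min\Big(k-\frac12+\frac1{2k+2},\ k_b-\sigma\Big)>\min(k,k_b)-\frac12 .
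\]
In the case $k_b=k$ left open in \cite{BNSTC21}, the rate $k$ holds on $H^s$ if and only if
$s>k+3/2$ and $\sigma=0$. We do not study the optimality of the dependence on $T$. Numerical
evidence that an exponential factor is needed is given in \cite{BCF25}.

Formula \eqref{sigma} can be understood as follows. A root of multiplicity $m$ creates an
oscillating boundary layer that is $h^{-1/m}$ cells wide. The outflow condition imposes $m_+$
constraints on its envelope, so the difference of order $m_+-1$ of the envelope has size
$h^{k_b}$. The envelope itself then has size $h^{k_b-(m_+-1)/m}$. A backward root carries the
error to $x=0$, where the same thing happens with $m_-$.

The proof also covers the inverse Lax--Wendroff inflow condition of order $k_a\ge1$,
\begin{equation}
\label{ilw}
u_\ell^n=\frac1h\int_{x_{\ell-1}}^{x_\ell}\sum_{l=0}^{k_a-1}U^{(l)}(-at^n)\,\frac{x^l}{l!}\,\dd x,
\qquad\ell=1-r,\dots,0 .
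\end{equation}

\begin{proposition}
\label{prop:ilw}
If the inflow condition in \eqref{scheme} is replaced by \eqref{ilw} and $s\ge k_a$, then
Theorem \ref{thm1} holds with $\eta_s(h)+h^{k_b-\sigma}+h^{k_a-\sigma_*}$ in \eqref{main}.
\end{proposition}

For $k_a=k$ and $s=k+1$, this improves the rate in \cite[Theorem 1.2]{BNSTC21} for every scheme.

\section{Preliminary analysis on a half-line}
\label{s:half}

Unless otherwise stated, the positive constants $C,c$ depend only on the scheme, $k_b$, $k_a$
and $s$. We write $X\asymp Y$ for $cY\le X\le CY$. This section is about the recurrence
\begin{equation}
\label{rec}
\sum_{\ell=-r}^pa_\ell\,y_{j+\ell}=z\,y_j,\qquad|z|>1 .
\end{equation}

\subsection{The roots of the characteristic equation}

By Rouch\'e's theorem, the equation $A(\kappa)=z$ has $r$ roots inside $\Sc$ and $p$ roots
outside. For bounded $z$, they stay in a compact subset of $\C\setminus\{0\}$. Given
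$z_0\in\Sc$, and $\delta>0$ small enough depending on $z_0$, we let
\[
{\mathcal V}(z_0):=\{z=z_0\,\e^\tau:\ \re\tau>0,\ |\tau|\le\delta\},\qquad
\eps:=\re\tau=\log|z| .
\]

\begin{lemma}
\label{lem:roots}
For $z\in{\mathcal V}(z_0)$, each root $\omega\in\Sc$ of $A=z_0$ splits into a \emph{cluster} of
$m$ simple roots of $A=z$, which are convergent power series in $\tau^{1/m}$. Their distances to
$\omega$ and to one another are $\asymp|\tau|^{1/m}$. Exactly $m_+$ of them lie outside $\Sc$
and $m_-$ inside, and each of them satisfies
\begin{equation}
\label{damp}
\big|\log|\kappa|\big|\ge c\,\eps\,|\tau|^{1/m-1} .
\end{equation}
The roots that belong to no cluster stay away from $\Sc$. All roots outside $\Sc$ stay away
from $1$.
\end{lemma}

\begin{proof}
Write $A(\omega\e^{i\theta})=z_0\exp(\chi(\theta)^m)$, where $\chi$ is biholomorphic near $0$,
$\chi(0)=0$ and $\chi'(0)^m=\beta$. The cluster is given by
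$\theta=\chi^{-1}(\e^{2i\pi l/m}\tau^{1/m})$, $0\le l<m$, which proves the first claims.

No root crosses $\Sc$, so we may count them as $\tau\to0$ along a ray. The arguments of $\theta$
then tend to $(\arg\tau-\arg\beta+2\pi l)/m$, and $|\kappa|>1$ means $\im\theta<0$. If $m$ is
even, we choose the ray so that none of these directions is real. They come in opposite pairs,
so $m/2$ roots are outside. If $m$ is odd, we take $\tau>0$. When $\arg\beta=\pi/2$, the
directions in the lower half-plane are those with $-(m-1)/2\le l\le0$ modulo $m$, and there are
$(m+1)/2$ of them. When $\arg\beta=-\pi/2$, the directions are the conjugate ones.

On the segment from $\kappa$ to $\kappa/|\kappa|$ we have $|A'|\le C|\tau|^{1-1/m}$. By stability,
\[
\eps\le|z|-1\le|A(\kappa)-A(\kappa/|\kappa|)|\le C\,|\tau|^{1-1/m}\,\big||\kappa|-1\big| ,
\]
which gives \eqref{damp}. Finally, a root can be close to $1$ only if $z_0=1$ and it belongs to
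the cluster of $\omega=1$, for which $m_+=0$.
\end{proof}

\subsection{Solution operators for the Dirichlet and Neumann conditions}

The sign $-$ refers to the inflow boundary and the sign $+$ to the outflow boundary. We set
$r_-:=r$, $r_+:=p$, $k_-:=0$, $k_+:=k_b$, and
\[
B_-y:=(y_q)_{1-r\le q\le0},\qquad B_+y:=\big((D_-^{k_b}y)_{J+1-q}\big)_{1-p\le q\le0} .
\]
Let $P_-$ be the monic polynomial whose zeros are the $r$ roots of $A=z$ inside $\Sc$. Let $P_+$
be the monic polynomial whose zeros are the inverses of the $p$ roots outside $\Sc$. For
$g=(g_q)_{1-r_\pm\le q\le0}$, let $\Pi_\pm[g](\mu)$ be the polynomial part of
$P_\pm(\mu)\sum_qg_q\,\mu^{-q-r_\pm}$. For $q\in\Z$, we define a linear form $K_q^\pm=K_q^\pm(z)$
on $\C^{r_\pm}$ by
\begin{equation}
\label{K}
K_q^\pm g:=\sum_{P_\pm(\mu)=0}\operatorname{Res}\,
\frac{\mu^{q+r_\pm-1}\,\Pi_\pm[g](\mu)}{(1-\mu)^{k_\pm}\,P_\pm(\mu)} .
\end{equation}

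\begin{lemma}
\label{lem:K}
The sequences $y_j=K_j^-g$ and $y_j=K_{J+1-j}^+g$ solve \eqref{rec} on $\Z$, and they satisfy
$B_-y=g$ and $B_+y=g$ respectively. Every solution to \eqref{rec} has the form
$K_j^-f_-+K_{J+1-j}^+f_+$. Moreover, if $P_\pm(\mu)=0$, $\mu_*\notin\{0,\mu\}$ and
$g_q=\mu_*^q$, then
\begin{equation}
\label{Pi}
\Pi_\pm[g](\mu)=\mu_*^{1-r_\pm}\,\frac{P_\pm(\mu_*)}{\mu_*-\mu} .
\end{equation}
\end{lemma}

\begin{proof}
Inserting \eqref{K} in \eqref{rec} multiplies the fraction by $A(\mu^{\mp1})-z$, which removes
its poles at the zeros of $P_\pm$. For the sign $+$, applying $D_-$ multiplies the fraction by
$1-\mu$. The components of $B_\pm y$ are therefore the sums of all residues of
$\mu^{q+r_\pm-1}\Pi_\pm[g]/P_\pm$, for $1-r_\pm\le q\le0$. They equal $g_q$ because
$\Pi_\pm[g]/P_\pm=\sum_qg_q\mu^{-q-r_\pm}+O(\mu^{-r_\pm-1})$ at infinity. The two families of
solutions involve different roots and have dimensions $r$ and $p$, so they span all solutions.

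If $g_q=\mu_*^q$, extending the sum that defines $\Pi_\pm[g]$ to all $q\ge1-r_\pm$ does not
change the polynomial part, and the sum becomes $\mu_*^{1-r_\pm}/(\mu-\mu_*)$. Hence
$\Pi_\pm[g](\mu)=\mu_*^{1-r_\pm}(P_\pm(\mu)-P_\pm(\mu_*))/(\mu-\mu_*)$, which gives \eqref{Pi}.
\end{proof}

For $z\in{\mathcal V}(z_0)$, we call a zero $\mu$ of $P_\pm$ \emph{critical} if it comes from a
cluster, and $m,m_\pm$ then refer to that cluster. We set $\vartheta:=1/(p+r)\le1/2$.

\begin{lemma}
\label{lem:dec}
For $z\in{\mathcal V}(z_0)$ and $q\ge0$, we have
\begin{equation}
\label{dec}
K_q^\pm=\sum_{\mu\ {\rm critical}}\mu^q\,c_\mu+R_q^\pm,\qquad
c_\mu\,g:=\frac{\mu^{r_\pm-1}\,\Pi_\pm[g](\mu)}{(1-\mu)^{k_\pm}\,P_\pm'(\mu)},
\end{equation}
where $R_q^\pm$ involves only the noncritical zeros, and
\begin{equation}
\label{decb}
|P_\pm'(\mu)|\asymp|\tau|^{\frac{m_\pm-1}m},\quad
|c_\mu|\le C|\tau|^{-\frac{m_\pm-1}m},\quad
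|\mu|\le\exp\big(-c\,\eps\,|\tau|^{\frac1m-1}\big),\quad|R_q^\pm|\le C\e^{-cq}.
\end{equation}
The forms $R_q^\pm$, and the forms $c_\mu$ for which $m_\pm=1$, have limits as $z\to z_0$. They
differ from these limits by $O(|\tau|^\vartheta)$, uniformly in $q$.
\end{lemma}

\begin{proof}
Critical zeros are simple, and $P_\pm'(\mu)$ is a product of $m_\pm-1$ factors of size
$|\tau|^{1/m}$ and of other factors of size $1$. The factor $(1-\mu)^{-k_\pm}$ is bounded, by the
last claim of Lemma \ref{lem:roots}. The noncritical residues add up to an integral over a fixed
circle of radius less than $1$, on which $P_\pm$ stays away from $0$. Together with
\eqref{damp}, this proves \eqref{dec} and \eqref{decb}. All roots, hence the coefficients of
$P_\pm$ and $\Pi_\pm$, are within $O(|\tau|^\vartheta)$ of their limits at $z_0$. This proves the
last claim.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}
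\label{s:proof}

\subsection{Stability estimates on a finite interval}

We use one result from \cite{CL20}, namely Proposition 4.1 there. Under Assumption \ref{as},
there is $C_0$ such that, for all large $J$, any solution to the interior scheme with
$B_\pm u^n=0$ for all $n$ satisfies
\begin{equation}
\label{CL}
\Big(\sum_{j=1}^J|u_j^n|^2\Big)^{1/2}\le C_0\,\e^{C_0n/J}\Big(\sum_{j=1}^J|u_j^0|^2\Big)^{1/2}.
\end{equation}
Given a bounded sequence $g^n=(g_-^n,g_+^n)\in\C^r\times\C^p$, we call \emph{response} to $g$ the
solution $b$ to
\[
b_j^0=0,\quad b_j^{n+1}=\sum_{\ell=-r}^pa_\ell\,b_{j+\ell}^n\quad(1\le j\le J),\qquad
B_\pm b^n=g_\pm^n .
\]
By \eqref{CL} and Duhamel's formula, $\widehat b_j(z):=\sum_{n\ge0}z^{-n}b_j^n$ converges
absolutely for $\log|z|>C_0/J$. It solves \eqref{rec} for $1\le j\le J$, with
$B_\pm\widehat b=\widehat g_\pm$. We introduce the matrices
\[
C_-f_-:=B_+(K_j^-f_-)_j,\qquad C_+f_+:=B_-(K_{J+1-j}^+f_+)_j,\qquad
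{\mathcal C}(f_-,f_+):=(C_+f_+,C_-f_-).
\]
If $I+{\mathcal C}$ is invertible, Lemma \ref{lem:K} shows that every solution to \eqref{rec}
satisfies
\begin{equation}
\label{G}
y_j=G_j^-B_-y+G_j^+B_+y,\qquad
G_j=(G_j^-,G_j^+):=(K_j^-,K_{J+1-j}^+)\,(I+{\mathcal C})^{-1} .
\end{equation}
In particular $\widehat b_j=G_j\,\widehat g$, and
\begin{equation}
\label{Gplus}
G_j^+=(K_{J+1-j}^+-K_j^-C_+)\,(I-C_-C_+)^{-1} .
\end{equation}

From now on, $\delta$ is the radius of ${\mathcal V}(1)$. We work on a circle $|z|=\e^\eps$ with
\begin{equation}
\label{range}
\gamma/J\le\eps\le\eps_0,
\end{equation}
where $\gamma>\max(1,C_0)$ is a large constant and $\eps_0\le\delta/2$ is a small one. We let
$\Sigma$ be the arc of this circle that lies in ${\mathcal V}(1)$. On $\Sigma$ we have
$z=\e^\tau$ and $|z-1|\asymp|\tau|$. On the rest of the circle we have $|z-1|\ge\delta/2$.

\begin{lemma}
\label{lem:G}
Under \eqref{range}, we have $|{\mathcal C}|\le C\e^{-cJ\eps}\le1/2$ on the circle $|z|=\e^\eps$.
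For $1\le j\le J$,
\[
\int_{|z|=\e^\eps}|G_j|^2\,|\dd z|\le C,\qquad\text{and}\qquad
|G_j|\le C|\tau|^{-\sigma_*},\quad|G_j^+|\le C|\tau|^{-\sigma}\quad\text{on }\Sigma .
\]
\end{lemma}

\begin{proof}
For small $\eps_0$, finitely many sets ${\mathcal V}(z_0)$ cover $\{1<|z|\le\e^{\eps_0}\}$. We
work in one of them. The entries of $C_\pm$ are fixed combinations of the $K_q^\pm$ with
$q\ge J/2$. Let $X:=|\tau|^{1/m-1}\ge1$. By \eqref{decb} and $J\eps\ge1$, a critical zero
contributes at most
\begin{equation}
\label{cross}
C\,X\,\e^{-cJ\eps X}\le C\,\e^{-cJ\eps X/2},
\end{equation}
and the noncritical zeros contribute at most $C\e^{-cJ}$. This bounds ${\mathcal C}$, and the
bound is at most $1/2$ if $\gamma$ is large.

It follows that $|G_j|\le C|\tau|^{-\alpha}$ in ${\mathcal V}(z_0)$ for some $\alpha<1/2$, since
$(m_\pm-1)/m<1/2$. This gives the $L^2$ bound. For $z_0=1$ we have
$|K_q^\pm|\le C|\tau|^{-\sigma_\pm}$, which gives the bound for $G_j$ on $\Sigma$, and also the
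bound for $G_j^+$ if there is a backward root.

On $\Sigma$, the contribution \eqref{cross} of a cluster with $m\ge2$ is $O(|\tau|)$, because
$X\ge|\tau|^{-1/2}$. So is $\e^{-cJ}$, because $1/J\le|\tau|$. Hence
\begin{equation}
\label{Cplus}
\text{on $\Sigma$, the matrix $C_+$ equals the contribution of the backward roots plus }O(|\tau|).
\end{equation}
If there is no backward root, \eqref{Gplus} therefore gives
\begin{equation}
\label{noback}
G_j^+=K_{J+1-j}^++O(|\tau|^{1/2})\quad\text{on }\Sigma,
\end{equation}
which concludes the proof.
\end{proof}

The boundary errors do not vanish at $t=0$, so we must estimate the response to a step. When
there is no loss, taking absolute values would cost a factor $|\log h|$. The next lemma removes
this factor.

\begin{lemma}
\label{lem:step}
Let $\varphi=(\varphi_-,\varphi_+)\in\C^r\times\C^p$. Assume either that $\sigma_*=0$, or that
$\sigma=0$ and $\varphi_-=0$. If $\delta$ is small enough and $\gamma$ large enough, then under
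\eqref{range},
\[
\Big|\int_\Sigma z^n\,\frac{G_j(z)\varphi}{z-1}\,\dd z\Big|\le C\,\e^{n\eps}\,|\varphi|,\qquad
n\in\N,\quad1\le j\le J .
\]
\end{lemma}

\begin{proof}
We have $\dd z/(z-1)=(1/\tau+O(1))\,\dd\tau$, and $G_j\varphi$ is bounded on $\Sigma$. We may
thus replace $\dd z/(z-1)$ by $\dd\tau/\tau$, and discard from $G_j$ any term that is
$O(|\tau|^\vartheta)$.

Assume first that $\sigma_*=0$. Every critical zero $\mu=\mu(z)$ of $P_\pm$ then has $m_\pm=1$.
By Lemma \ref{lem:dec} and $\e^{-cJ}=O(|\tau|)$,
\begin{equation}
\label{frozen}
K_q^\pm(z)=\sum_\mu\mu(z)^q\,c_\mu(1)+R_q^\pm(1)+O(|\tau|^\vartheta),\qquad
{\mathcal C}(z)=\sum_\mu\mu(z)^JM_\mu+O(|\tau|^\vartheta).
\end{equation}
The last sum runs over the critical zeros of both polynomials, and the matrices $M_\mu$ are
independent of $z$ and $J$. By Lemma \ref{lem:roots}, there is $c_0>0$ such that
\[
\mu(z)=\mu(1)\,\e^{-c_0\tau-\Phi_\mu(\tau)},\qquad|\mu(1)|=1,\qquad
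\re\Phi_\mu\ge0\ \text{ in }{\mathcal V}(1),
\]
where $\Phi_\mu$ is a power series in $\tau^{1/m}$ without constant term. Let
$M:=\sum_\mu|M_\mu|$ and choose $\gamma$ so that $M\e^{-c_0\gamma}\le1/2$. Up to
$O(|\tau|^\vartheta)$, the matrix $(I+{\mathcal C})^{-1}$ equals the uniformly convergent series
$\sum_{N\ge0}(-\sum_\mu\mu^JM_\mu)^N$.

We insert this series and \eqref{frozen} in \eqref{G}, and we expand all products. The term of
index $N$ in $z^nG_j$ becomes a finite sum of functions
\[
\e^{x\tau-\Phi(\tau)},\qquad x\le n-c_0NJ,
\]
with constant coefficients whose norms add up to at most $CM^N$. Each $\Phi$ is a combination of
the $\Phi_\mu$ with nonnegative coefficients. We apply Lemma \ref{lem:osc} with $V$ spanned by
$\tau$ and the functions $\log(\mu(z)/\mu(1))$. It bounds the integral by
\[
C\sum_{N\ge0}M^N\e^{(n-c_0NJ)\eps}\,|\varphi|\le2\,C\,\e^{n\eps}\,|\varphi| .
\]

It remains to treat the case $\sigma=0<\sigma_*$ with $\varphi_-=0$. Then $\sigma_+=0$ and there
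is no backward root. By \eqref{noback}, we may replace $G_j^+$ by $K_{J+1-j}^+$. The first
formula in \eqref{frozen} holds for the sign $+$, and the same argument applies with the term
$N=0$ only.
\end{proof}

We need two elementary integrals. Set $W_\alpha(d):=(\eps+d)^{-\alpha}\log(2+d/\eps)$. For
$|\zeta|,|\zeta'|\le1$ and $0<\alpha<1$,
\begin{align}
\int_{|z|=\e^\eps}\frac{|\zeta-\zeta'|}{|z-\zeta|\,|z-\zeta'|}\,|\dd z|
&\le C\log\Big(1+\frac{|\zeta-\zeta'|}\eps\Big),\label{I1}\\
\int_{|z|=\e^\eps}\frac{|\dd z|}{|z-1|^\alpha\,|z-\zeta|}&\le C_\alpha\,W_\alpha(|\zeta-1|).
\label{I2}
\end{align}
Both follow from two facts: the circle is at distance at least $\eps$ from the closed unit disk,
and its part within distance $R$ of any point has length at most $CR$.

For \eqref{I1}, let $d:=|\zeta-\zeta'|$. The region $|z-\zeta|\ge2d$ contributes
$Cd/(\eps+d)$. The remaining region is empty unless $2d\ge\eps$, and the integrand is at most
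$|z-\zeta|^{-1}+|z-\zeta'|^{-1}$ there. For \eqref{I2}, let $d:=|\zeta-1|$. The region
$|z-1|\ge2d$ contributes $C(\eps+d)^{-\alpha}$. The regions $|z-1|\le d/2$ and
$d/2\le|z-1|\le2d$ are empty unless $2d\ge\eps$, and they contribute $Cd^{-\alpha}$ and
$Cd^{-\alpha}\log(2+d/\eps)$.

\begin{proposition}
\label{prop:resp}
Under \eqref{range}, the response $b$ to $g$ satisfies the following for $n\in\N$ and
$1\le j\le J$.
\begin{itemize}
\item[(a)] $|b_j^n|\le C\,\e^{n\eps}\,\|g\|_{\ell^2(\N)}$.
\item[(b)] If $g^n=\zeta^n\varphi$ with $|\zeta|\le1$ and $|\zeta-1|\le\delta/4$, then
$|b_j^n|\le C\,\e^{n\eps}\,W_\alpha(|\zeta-1|)\,|\varphi|$, with $\alpha=\sigma_*$ in general and
$\alpha=\sigma$ if $\varphi_-=0$.
\end{itemize}
\end{proposition}

\begin{proof}
We start from
\begin{equation}
\label{inv}
b_j^n=\frac1{2i\pi}\int_{|z|=\e^\eps}z^{n-1}\,G_j(z)\,\widehat g(z)\,\dd z .
\end{equation}
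Claim (a) follows from the $L^2$ bound in Lemma \ref{lem:G}, the Cauchy--Schwarz inequality and
Parseval's identity. In (b), we have $\widehat g=z\varphi/(z-\zeta)$. Outside $\Sigma$ we have
$|z-\zeta|\ge\delta/4$, so this part contributes at most $C\e^{n\eps}|\varphi|$, and
$W_\alpha\ge c$. On $\Sigma$, if $\alpha>0$, we use Lemma \ref{lem:G} and \eqref{I2}. If
$\alpha=0$, we write
\[
\frac1{z-\zeta}=\frac1{z-1}+\frac{\zeta-1}{(z-1)(z-\zeta)},
\]
and we use Lemma \ref{lem:step} for the first term and \eqref{I1} for the second.
\end{proof}

\subsection{Convergence}
\label{ss:conv}

We prove Theorem \ref{thm1}. Take $\eps:=\gamma h/\min(T,L)$. Then \eqref{range} holds for small
$h$, we have $\eps\ge h/T$, and $\e^{n\eps}\le C\e^{CT/L}$ for $t^n\le T$. We fix a small
constant $\theta_0\in(0,1]$ and split $U=U^\flat+U^\sharp$, where $\widehat{U^\flat}$ is the
restriction of $\widehat U$ to $\{h|\xi|\le\theta_0\}$. By linearity, the two parts can be
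treated separately. We write $\langle\xi\rangle:=1+|\xi|$ and record that, for small $h$,
\begin{equation}
\label{room}
h^k+h^{s-1/2}\,|\log h|^{3/2}\le C\,\eta_s(h) .
\end{equation}

\medskip
$\bullet$ \underline{High frequencies}. For the datum $U^\sharp$, the Cauchy--Schwarz inequality
gives, for all $n$ and $\ell$,
\[
\sum_{j\in\Z}|w_j^n|^2+\sum_{n'\ge0}|w_\ell^{n'}|^2\le\frac Ch\,\|U^\sharp\|_{L^2}^2
\le C\,h^{2s-1}\|U\|_{H^s}^2 .
\]
The numerical solution is the sum of a solution with homogeneous boundary conditions and of the
response to $(B_-w^n,0)$. By \eqref{CL} and Proposition \ref{prop:resp}(a),
\begin{equation}
\label{high}
|u_j^n|+|w_j^n|\le C\,\e^{CT/L}\,h^{s-1/2}\,\|U\|_{H^s} .
\end{equation}

\medskip
$\bullet$ \underline{One plane wave}. Consider the datum $\e^{i\xi x}$, with $\theta:=h\xi$ and
$|\theta|\le\theta_0$. Set
\[
\zeta:=\e^{-i\nu\theta},\qquad\tilde\zeta:=A(\e^{i\theta}),\qquad
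\varsigma(\theta):=\frac{1-\e^{-i\theta}}{i\theta},\qquad E(\kappa):=(\kappa^q)_{1-r\le q\le0} .
\]
Then $|\varsigma|\le1$ and $|\zeta-\tilde\zeta|\le C|\theta|^{k+1}$. For small $\theta_0$, both
$|\zeta-1|$ and $|\tilde\zeta-1|$ are $\asymp|\theta|$ and at most $\delta/4$. We have
$w_j^n=\varsigma\,\e^{ij\theta}\zeta^n$, and the solution to the scheme on $\Z$ with initial
datum $w^0$ is $v_j^n:=\varsigma\,\e^{ij\theta}\tilde\zeta^n$. Hence $u=v+b^-+b^+$, where $b^-$
and $b^+$ are the responses to $(g_-,0)$ and $(0,g_+)$, with
\begin{equation}
\label{data}
g_-^n=\varsigma\,(\zeta^n-\tilde\zeta^n)\,E(\e^{i\theta}),\qquad
g_+^n=-\varsigma\,\tilde\zeta^n\,(1-\e^{-i\theta})^{k_b}\,
\big(\e^{i(J+1-q)\theta}\big)_{1-p\le q\le0} .
\end{equation}
We bound the three contributions to $u-w$ in terms of
\[
H(\xi):=\log(1+h^k|\xi|^{k+1}),\qquad\Theta_\alpha(\xi):=(h\langle\xi\rangle)^\alpha\log(2+|\xi|).
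\]
Since $\eps\ge h/T$ and $T\ge1$, we have for $0\le\alpha\le1/2$, $l\ge1$ and $d\asymp|\theta|$,
\begin{equation}
\label{WT}
|\theta|^l\,W_\alpha(d)\le C\,T^\alpha(h\langle\xi\rangle)^{l-\alpha}\log(2+T|\xi|)
\le C\,T\,\Theta_{l-\alpha}(\xi).
\end{equation}
The inequality $|\zeta^n-\tilde\zeta^n|\le\min(2,n|\zeta-\tilde\zeta|)$ and Proposition
\ref{prop:resp}(b) then give
\begin{equation}
\label{pw1}
|v_j^n-w_j^n|\le C\,T\,H(\xi),\qquad|b_j^{+,n}|\le C\,T\,\e^{CT/L}\,\Theta_{k_b-\sigma}(\xi).
\end{equation}

For $b^-$, the point is that $E(\e^{i\theta})$ is close to the trace of the physical mode, which
is not amplified. Let $\kappa_0$ be the holomorphic local inverse of $A$ with $\kappa_0(1)=1$,
so that $\kappa_0(\tilde\zeta)=\e^{i\theta}$. For $z\in\Sigma$, the sequence
$y_j=\kappa_0(z)^j$ solves \eqref{rec}. It satisfies $|y_j|\le1$ for $j\ge0$, and
$|B_+y|\le C|\tau|^{k_b}$. By \eqref{G}, Lemma \ref{lem:G} and $k_b>\sigma$, we get
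$|G_j^-E(\kappa_0(z))|\le C$. Since $|E(\e^{i\theta})-E(\kappa_0(z))|\le C|z-\tilde\zeta|$, it
follows that
\[
|G_j^-(z)\,E(\e^{i\theta})|\le C+C\,|z-\tilde\zeta|\,|z-1|^{-1/2},\qquad z\in\Sigma .
\]
We insert this bound in \eqref{inv}, which reads here
\[
b_j^{-,n}=\frac\varsigma{2i\pi}\int_{|z|=\e^\eps}z^n\,
\frac{\zeta-\tilde\zeta}{(z-\zeta)(z-\tilde\zeta)}\,G_j^-(z)\,E(\e^{i\theta})\,\dd z .
\]
The complement of $\Sigma$ contributes at most $C\e^{n\eps}|\zeta-\tilde\zeta|$, by the $L^2$
bound. Using \eqref{I1}, \eqref{I2} and \eqref{WT}, we obtain
\begin{align}
|b_j^{-,n}|&\le C\,\e^{n\eps}\Big\{\log\Big(1+\frac{|\zeta-\tilde\zeta|}\eps\Big)
+|\zeta-\tilde\zeta|\,W_{1/2}(|\zeta-1|)\Big\}\notag\\
&\le C\,T\,\e^{CT/L}\big(H(\xi)+\Theta_{k+1/2}(\xi)\big).\label{pw2}
\end{align}

\medskip
$\bullet$ \underline{Low frequencies}. We multiply by $\widehat U(\xi)/(2\pi)$ and integrate over
$h|\xi|\le\theta_0$. We keep the notation $v,b^-,b^+$ for the resulting sequences, which
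correspond to the datum $U^\flat$. Splitting the integral at $|\xi|=h^{-k/(k+1)}$ gives
$\|\langle\xi\rangle^{-s}H\|_{L^2(\R)}\le C\eta_s(h)$. For fixed $\alpha>0$, distinguishing the
cases $\alpha<s-1/2$ and $\alpha\ge s-1/2$ gives
\[
\|\langle\xi\rangle^{-s}\Theta_\alpha\|_{L^2(h|\xi|\le1)}
\le C\big(h^\alpha+h^{s-1/2}|\log h|^{3/2}\big).
\]
By \eqref{pw1}, \eqref{pw2}, \eqref{room} and the Cauchy--Schwarz inequality, we conclude that
\begin{align}
|v_j^n-w_j^n|+|b_j^{-,n}|&\le C\,T\,\e^{CT/L}\,\eta_s(h)\,\|U\|_{H^s},\label{low1}\\
|b_j^{+,n}|&\le C\,T\,\e^{CT/L}\,\big(\eta_s(h)+h^{k_b-\sigma}\big)\,\|U\|_{H^s}.\label{low2}
\end{align}
Together with \eqref{high}, this proves Theorem \ref{thm1}. \qed

\begin{proof}[Proof of Proposition \ref{prop:ilw}]
For a plane wave, \eqref{ilw} adds inflow data of the form $\zeta^n\varphi_-$ with
$|\varphi_-|\le C|\theta|^{k_a}$. By Proposition \ref{prop:resp}(b) and \eqref{WT}, the response
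is at most $CT\e^{CT/L}\Theta_{k_a-\sigma_*}(\xi)$, and we integrate in $\xi$ as above. For
$U^\sharp$, we apply the inequality
$\sum_n|f(-at^n)|^2\le C(h^{-1}\|f\|_{L^2}^2+h\|f'\|_{L^2}^2)$ to $f=h^l(U^\sharp)^{(l)}$,
$l<k_a$. As $s\ge k_a$, the data \eqref{ilw} have $\ell^2(\N)$ norm at most
$Ch^{s-1/2}\|U\|_{H^s}$. Hence \eqref{high} still holds.
\end{proof}

\subsection{Optimality}

We now prove Theorem \ref{thm2}. In this paragraph, constants may depend on $L$.

\medskip
$\bullet$ \underline{The interior error}. Since $k$ is the exact order,
$A(\e^{i\theta})\e^{i\nu\theta}=\exp(\beta_0\theta^{k+1}+O(\theta^{k+2}))$ with $\beta_0\ne0$. Let
$n:=\lfloor c_1J\rfloor$, with $c_1>0$ so small that $t^n\le1$. If $v$ is the solution to the
scheme on $\Z$ for the datum $U$, then
\begin{equation}
\label{whole}
v_j^n-w_j^n=\frac1{2\pi}\int_\R\widehat U(\xi)\,\varsigma(h\xi)\,\e^{i\xi(x_j-at^n)}
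\Big[\big(A(\e^{ih\xi})\,\e^{i\nu h\xi}\big)^n-1\Big]\,\dd\xi .
\end{equation}
The bracket has modulus at least $c\,h^k|\xi|^{k+1}$ for $|\xi|\le c\,h^{-k/(k+1)}$. The norm of
\eqref{whole}, as a linear form on $H^s(\R)$, is therefore at least
\[
c\,\Big(\int_{|\xi|\le c\,h^{-k/(k+1)}}h^{2k}\,|\xi|^{2k+2}\,\langle\xi\rangle^{-2s}\,\dd\xi
\Big)^{1/2}\ge c\,\eta_s(h) .
\]
Take $j=\lfloor J/2\rfloor$. For small $c_1$, finite speed of propagation shows that
$u_j^n=v_j^n$, and that \eqref{whole} depends only on the restriction of $U$ to $[L/3,2L/3]$. We
may thus multiply a maximizer by a fixed cut-off function supported in $(0,L)$, take the real or
imaginary part, and normalize. This proves (i).

Now fix a nonzero $U\in{\mathcal C}_c^\infty((0,L))$. For $c_1$ small, depending on $U$, we have
$u^n=v^n$ in all cells. The bracket in \eqref{whole}, divided by $h^k$, is $O(|\xi|^{k+1})$ and
tends to $c_1L\beta_0\xi^{k+1}$. By dominated convergence, $h^{-k}\max_j|u_j^n-w_j^n|$ tends to a
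positive multiple of $\|U^{(k+1)}\|_{L^\infty}$. This proves (ii) when $k_b-\sigma\ge k$.

\medskip
$\bullet$ \underline{The boundary error}. Assume now that $k_b-\sigma<k$, and let
$\one:=(1,\dots,1)\in\C^p$. The following lemma is proved below.

\begin{lemma}
\label{lem:lower}
For every large enough $\Gamma$, there is $c_\Gamma>0$ such that
\[
Y:=\max_{1\le j\le J}\big|G_j^+(\e^{\Gamma/J})\,\one\big|\ge c_\Gamma\,J^\sigma
\]
for infinitely many $J$, and for all large $J$ if $\sigma=\sigma_+$.
\end{lemma}

We use the decomposition of Paragraph \ref{ss:conv} with some $s>k+3/2$, and we let constants
depend on $U$. By \eqref{high} and \eqref{low1}, the error is $b^++O(h^k)$ on every bounded time
interval. It is therefore enough to bound $b^+$ from below. By \eqref{low2}, there is $C_1$ such
that
\begin{equation}
\label{growth}
|b_j^{+,n}|\le C\,\e^{C_1n/J}\,h^{k_b-\sigma}\qquad\text{for all }n\in\N,\ 1\le j\le J .
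\end{equation}
Let $z=\e^{\Gamma/J}$. We have $|J(z-A(\e^{ih\xi}))|\ge\Gamma$, and
$J(z-A(\e^{ih\xi}))\to\Gamma+i\nu L\xi$ as $J\to\infty$. By \eqref{data} and dominated
convergence, the boundary data of $b^+$ satisfy $h^{-k_b}J^{-1}\widehat g_+(z)\to-I(\Gamma)\one$,
where
\[
I(\Gamma):=\frac1{2\pi}\int_\R\frac{(i\xi)^{k_b}\,\widehat U(\xi)\,\e^{iL\xi}}{\Gamma+i\nu L\xi}
\,\dd\xi=\int_0^\infty\e^{-\Gamma y}\,U^{(k_b)}(L-\nu Ly)\,\dd y .
\]
The last expression is an entire function of $\Gamma$ and is not identically zero. We can thus
fix $\Gamma>\max(C_1,\gamma)$ such that $I(\Gamma)\ne0$ and Lemma \ref{lem:lower} applies. Since
$|G_j^+(z)|\le CJ^\sigma$, we obtain, for the large integers $J$ provided by that lemma,
\[
\max_j\frac1J\sum_{n\ge0}\e^{-\Gamma n/J}\,|b_j^{+,n}|
\ge\max_j\frac1J\,\big|G_j^+(z)\,\widehat g_+(z)\big|\ge c\,h^{k_b-\sigma} .
\]
By \eqref{growth}, if $T$ is large enough, independently of $J$, the terms with $t^n>T$ account
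for at most half of this lower bound. Hence $|b_j^{+,n}|\ge c\,h^{k_b-\sigma}$ for some $j$ and
some $t^n\le T$. This proves Theorem \ref{thm2}. \qed

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Let $\tau=\Gamma/J$ and $y_j:=G_j^+(\e^\tau)\one$. Throughout, $\Gamma$ is fixed first and then
$J\to\infty$. By \eqref{Gplus} and Lemma \ref{lem:G},
\[
y_j=K_j^-f_-+K_{J+1-j}^+f_+,\qquad f_-=-C_+f_+,\qquad|f_+-\one|\le C\e^{-c\Gamma},
\]
with $C,c$ independent of $\Gamma$. We have $B_+y=\one$, and \eqref{rec} bounds
$y_{J+1},\dots,y_{J+p}$ by $CY$. Hence $Y\ge c$, which settles the case $\sigma=0$. We now assume
that $\sigma>0$.

\emph{Isolating one mode.} Let $\kappa$ be a root in a cluster with $m\ge2$, and let
$\alpha\kappa^j$ be the corresponding term of $y_j$. Set $n_0:=\lfloor c_2\tau^{-1/m}\rfloor$,
where $c_2>0$ is a small constant, and
\[
F(X):=\prod_{\kappa'}\big(X^{n_0}-\kappa'^{\,n_0}\big)\prod_{\kappa''}(X-\kappa'') .
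\]
Here $\kappa'$ runs over the other roots of the same cluster, and $\kappa''$ over all roots
outside that cluster, with multiplicity. By Lemma \ref{lem:roots}, $|F(\kappa)|\ge c$ and the
moduli of the coefficients of $F$ have a bounded sum. Moreover $\deg F=O(\tau^{-1/m})=o(J)$ and
$|\kappa|^{\deg F}\asymp1$.

If $S$ denotes the shift $(Sy)_j=y_{j+1}$, then $(F(S)y)_j=F(\kappa)\,\alpha\,\kappa^j$. Hence
$|\alpha\kappa^j|\le CY$ for $1\le j\le J-\deg F$, and then for $0\le j\le J+1$. Taking $j=0$ or
$j=J+1$, we get $|c_\mu f_\pm|\le CY$ for every critical zero $\mu$ of $P_\pm$ with $m\ge2$. By
\eqref{dec} and \eqref{decb},
\begin{equation}
\label{extract}
Y\ge c\,\tau^{-(m_\pm-1)/m}\,\big|\Pi_\pm[f_\pm](\mu)\big| .
\end{equation}

\emph{The case $\sigma=\sigma_+$.} Take a critical zero $\mu$ of $P_+$ with $(m_+-1)/m=\sigma$.
By \eqref{Pi}, we have $\Pi_+[\one](\mu)=P_+(1)/(1-\mu)$. This stays away from $0$, uniformly in
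$\Gamma$, by the last claim of Lemma \ref{lem:roots}. For large $\Gamma$ the same is true of
$\Pi_+[f_+](\mu)$, and \eqref{extract} gives the result for all large $J$.

\emph{The case $\sigma=\sigma_->\sigma_+$.} Take a critical zero $\mu$ of $P_-$ with
$(m_--1)/m=\sigma$. In this case there are backward roots. We denote them by $\omega_l$, and we
let $\mu_l$ be the corresponding zeros of $P_+$. With $t_l:=1/\im\beta(\omega_l)>0$, we have
$\mu_l^J=\omega_l^{-J}(\e^{-\Gamma t_l}+o(1))$. By \eqref{Cplus},
\[
-f_-=\sum_l\mu_l^{J+1}\,(c_{\mu_l}f_+)\,E(1/\mu_l)+o(1) .
\]
The numbers
\[
d_l:=\lim_{z\to1}\ \mu_l\,(c_{\mu_l}\one)\,\Pi_-[E(1/\mu_l)](\mu)
\]
exist and are nonzero. This follows from \eqref{Pi}, because $\omega_l$ has $m_-=0$ and is
therefore not a zero of the limit of $P_-$. Let $t:=\min_lt_l$. Then
\[
-\e^{\Gamma t}\,\Pi_-[f_-](\mu)=\sum_{l\,:\,t_l=t}d_l\,\omega_l^{-J}+O(\e^{-c\Gamma})+o(1),
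\]
where the constants in $O(\e^{-c\Gamma})$ are independent of $\Gamma$ and $J$. The $\omega_l$ are
distinct, so the squared modulus of the sum has Ces\`aro mean $\sum_{t_l=t}|d_l|^2>0$ with respect
to $J$. The sum thus stays away from $0$ along an infinite set of integers $J$ that does not
depend on $\Gamma$. For large $\Gamma$, \eqref{extract} gives the result along this set.
\end{proof}

\section{Examples and comparison with numerical experiments}
\label{s:ex}

\paragraph{A scheme that does not reach the expected order.}
For $0<\nu<1$, consider
\[
u_j^{n+1}=u_j^n-\frac\nu{16}\big(u_{j+2}^n+3u_{j+1}^n+2u_j^n-2u_{j-1}^n-3u_{j-2}^n-u_{j-3}^n\big).
\]
Its symbol is $A(\e^{i\theta})=1-\nu\cos^4(\theta/2)\,(1-\e^{-i\theta})$. This is a convex
combination of $1$ and $\e^{-i\theta}$, so $|A|<1$ on $\Sc\setminus\{\pm1\}$. Moreover
\[
\log A(\e^{i\theta})=-i\nu\theta-\frac{\nu(1-\nu)}2\,\theta^2+O(\theta^3),\qquad
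\log A(-\e^{i\theta})=-\frac\nu8\,\theta^4+O(\theta^5).
\]
Assumption \ref{as} holds with exact order $k=1$. The root $-1$ has $m=4$, so
$\sigma=\sigma_+=1/4$. With the standard Neumann condition $k_b=1$, the error is therefore
$\asymp h^{3/4}$ for every nonzero $U\in{\mathcal C}_c^\infty((0,L))$ and every large enough $T$.
The two expansions above are of the form required by Thom\'ee's criterion \cite{Tho65}, so the
scheme is stable in $\ell^\infty(\Z)$. Even this stronger stability does not restore the order
$\min(k,k_b)$.

\paragraph{The bound $1/2$ is optimal over all schemes.}
Let $A_0$ satisfy Assumption \ref{as} with exact order $k$. Such schemes exist for every $k$,
see \cite{IS83}. For $N\ge1$, set
\[
A_N(\e^{i\theta}):=1+\big(1-\sin^{2k}(\theta/2)\big)^N\big(A_0(\e^{i\theta})-1\big).
\]
This symbol is a convex combination of $1$ and $A_0$, and $A_N-A_0=O(\theta^{2k+1})$. It
therefore satisfies Assumption \ref{as} with the same exact order. The point $-1$ belongs to
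${\mathcal Z}$ with $m\ge2N$, whence
\[
\sigma\ge\sigma_+\ge\frac12-\frac3{2m}\ge\frac12-\frac3{4N} .
\]
For $k_b\le k$, the exponent $k_b-1/2$ of \cite{CL20} is thus the best one that holds for all
schemes at once, even for smooth data, although each given scheme does better.

\paragraph{The Lax--Wendroff scheme.}
For $0<\nu<1$, this scheme has $k=2$ and $\sigma=0$. It was tested in \cite[Section 5]{CL20} on
the data $((x-1/2)^+)^\alpha$, which are locally in $H^s$ for all $s<\alpha+1/2$. Theorem
\ref{thm1} gives every exponent below $\min(k_b,2\alpha/3)$ for the three values of $\alpha$ used
there. The table compares this number with the order computed from the errors reported in
\cite{CL20} for $J=640$ and $J=1280$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\alpha$ & Predicted, $k_b=2$ & Measured, $k_b=2$ & Predicted, $k_b=1$ & Measured, $k_b=1$\\
\hline
$3$ & $2$ & $1.993$ & $1$ & $0.995$\\
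$2.6$ & $1.733$ & $1.732$ & $1$ & $0.996$\\
$2.5$ & $1.667$ & $1.667$ & $1$ & $0.996$\\
\hline
\end{tabular}
\end{center}

\appendix
\section{An oscillatory integral lemma}
\label{app}

The proof below adapts the scaling argument of Stein and Wainger \cite{SW70} to complex phases
with fractional powers. We use the classical sublevel set estimate, see \cite{CCW99}: if a real
function $f$ satisfies $|f^{(l)}|\ge1$ on an interval, with $l\ge1$, then $\{|f|\le\eta\}$ has
measure at most $C_l\,\eta^{1/l}$.

\begin{lemma}
\label{lem:osc}
Let $d\ge1$ be an integer. Let $V$ be a finite dimensional complex vector space of convergent
power series in $\tau^{1/d}$ (principal branch) without constant term. For every small enough
$\delta>0$, there is $C$ with the following property. If $\Phi\in V$ satisfies $\re\Phi\ge0$ on
$\{\re\tau>0,\ |\tau|\le\delta\}$, then for all $x\in\R$ and $0<\eps<\delta$,
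\[
\Big|\int_{\re\tau=\eps,\ |\tau|\le\delta}\e^{x\tau-\Phi(\tau)}\,\frac{\dd\tau}\tau\Big|
\le C\,\e^{x\eps} .
\]
\end{lemma}

\begin{proof}
We may assume that $\tau\in V$. If $x\le0$, we move the contour to the arc
$\{|\tau|=\delta,\ \re\tau\ge\eps\}$ and get the bound $\pi\e^{x\eps}$.

If $x>0$, we move the contour to the two segments $\pm i[\eps,\delta]$, joined by the right half
of the circle $|\tau|=\eps$ and completed by two arcs of $|\tau|=\delta$. On these three arcs
$\re\tau\le\eps$, so they contribute at most $2\pi\e^{x\eps}$. Write $\Phi(\tau)-x\tau=\Psi(y)$
with $y=\tau^{1/d}$, and set $\omega_\pm:=\e^{\pm i\pi/(2d)}$. It remains to bound
\begin{equation}
\label{segments}
\int_{\eps^{1/d}}^{\delta^{1/d}}\big(\e^{-\Psi(\omega_+y)}-\e^{-\Psi(\omega_-y)}\big)\frac{\dd y}y
\end{equation}
by a constant, knowing that $\re\Psi(\omega_\pm y)\ge0$ on the interval of integration. We may
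assume that $\Psi\neq0$.

Choose a basis of $V$ of the form $y^{d_l}(1+O(y))$, with distinct exponents $1\le d_l\le D$. Let
$c_l$ be the coordinates of $\Psi$ and let $\Lambda(\rho):=\sum_l|c_l|\rho^{d_l}$. The function
$\Lambda(\rho)/\rho$ is nondecreasing. Define $\rho_*$ by $\Lambda(\rho_*)=1$. For $y\le\rho_*$ we
have $|\Psi(\omega_\pm y)|\le C\Lambda(y)\le Cy/\rho_*$, so this range contributes $O(1)$ to
\eqref{segments}.

We cut the remaining range into dyadic intervals $[\rho,t_1\rho]$, with $\rho\ge\rho_*$ and
$1\le t_1\le2$. On one of them, set $\Lambda:=\Lambda(\rho)\ge\rho/\rho_*$ and
$F(t):=\Psi(\omega_\pm\rho t)/\Lambda$. Up to $O(\rho)$ in ${\mathcal C}^{D+1}([1,2])$, the
function $F$ is a polynomial $\sum_lc_l'\,t^{d_l}$ with $\sum_l|c_l'|=1$. By compactness, if
$\delta$ is small, then
\[
\|F\|_{{\mathcal C}^{D+1}([1,2])}\le C,\qquad
\max_{1\le l\le D}|F^{(l)}(t)|\ge c\quad\text{on }[1,2] .
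\]
We can therefore cover $[1,2]$ by a bounded number of intervals, on each of which the real or
imaginary part of one $F^{(l)}$ has modulus at least $c/4$. The sublevel set estimate then shows
that $\{|F'|\le\eta\}$ has measure at most $C\eta^{1/D}$ for all $\eta\le1$.

With $\eta:=\Lambda^{-1/3}$, we write
\[
\int_1^{t_1}\e^{-\Lambda F}\,\frac{\dd t}t
=\int_1^{t_1}\frac{\eta^2\,\e^{-\Lambda F}}{|F'|^2+\eta^2}\,\frac{\dd t}t
-\frac1\Lambda\int_1^{t_1}\frac{\overline{F'}}{t\,(|F'|^2+\eta^2)}\,
\big(\e^{-\Lambda F}\big)'\,\dd t .
\]
Recall that $|\e^{-\Lambda F}|\le1$ on $[1,t_1]$. Splitting according to whether
$|F'|\le\eta^{1/2}$, we bound the first term by $C\eta^{1/(2D)}$. An integration by parts bounds
the second term by $C\Lambda^{-1}\eta^{-2}=C\Lambda^{-1/3}$. The dyadic interval thus contributes
at most $C(\rho_*/\rho)^{1/(6D)}$, and these contributions have a bounded sum.
\end{proof}

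\begin{thebibliography}{BNSTC21}

\bibitem[BC17]{BC17} B.~Boutin and J.-F.~Coulombel. Stability of finite difference schemes for
hyperbolic initial boundary value problems: numerical boundary layers. \emph{Numer. Math. Theory
Methods Appl.}, 10:489--519, 2017.

\bibitem[BCF25]{BCF25} R.~Bonnet-Eymard, J.-F.~Coulombel and G.~Faye. Amplification of numerical
wave packets for transport equations with two boundaries. arXiv:2504.00667, 2025.

\bibitem[BNSTC21]{BNSTC21} B.~Boutin, T.~H.~T.~Nguyen, A.~Sylla, S.~Tran-Tien and
J.-F.~Coulombel. High order numerical schemes for transport equations on bounded domains.
\emph{ESAIM Proc. Surveys}, 70:84--106, 2021. Numbering as in arXiv:1912.03097.

\bibitem[BTW75]{BTW75} P.~Brenner, V.~Thom\'ee and L.~B.~Wahlbin. \emph{Besov spaces and
applications to difference methods for initial value problems}. Lecture Notes in Mathematics 434,
Springer, 1975.

\bibitem[CCW99]{CCW99} A.~Carbery, M.~Christ and J.~Wright. Multidimensional van der Corput and
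sublevel set estimates. \emph{J. Amer. Math. Soc.}, 12:981--1015, 1999.

\bibitem[CL20]{CL20} J.-F.~Coulombel and F.~Lagouti\`ere. The Neumann numerical boundary
condition for transport equations. \emph{Kinet. Relat. Models}, 13:1--32, 2020. Numbering as in
arXiv:1811.02229.

\bibitem[Coe23]{Coe23} L.~Coeuret. Tamed stability of finite difference schemes for the transport
equation on the half-line. arXiv:2304.02612, 2023.

\bibitem[GKS72]{GKS72} B.~Gustafsson, H.-O.~Kreiss and A.~Sundstr\"om. Stability theory of
difference approximations for mixed initial boundary value problems. II. \emph{Math. Comp.},
26:649--686, 1972.

\bibitem[Gol77]{Gol77} M.~Goldberg. On a boundary extrapolation theorem by Kreiss. \emph{Math.
Comp.}, 31:469--477, 1977.

\bibitem[GT81]{GT81} M.~Goldberg and E.~Tadmor. Scheme-independent stability criteria for
difference approximations of hyperbolic initial-boundary value problems. II. \emph{Math. Comp.},
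36:603--626, 1981.

\bibitem[Gus75]{Gus75} B.~Gustafsson. The convergence rate for difference approximations to mixed
initial boundary value problems. \emph{Math. Comp.}, 29:396--406, 1975.

\bibitem[IS83]{IS83} A.~Iserles and G.~Strang. The optimal accuracy of difference schemes.
\emph{Trans. Amer. Math. Soc.}, 277:779--803, 1983.

\bibitem[Kre66]{Kre66} H.-O.~Kreiss. Difference approximations for hyperbolic differential
equations. In \emph{Numerical Solution of Partial Differential Equations}, pages 51--58. Academic
Press, 1966.

\bibitem[SW70]{SW70} E.~M.~Stein and S.~Wainger. The estimation of an integral arising in
multiplier transformations. \emph{Studia Math.}, 35:101--104, 1970.

\bibitem[Tho65]{Tho65} V.~Thom\'ee. Stability of difference schemes in the maximum-norm.
\emph{J. Differential Equations}, 1:273--292, 1965.

\bibitem[Tre85]{Tre85} L.~N.~Trefethen. Stability of finite-difference models containing two
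boundaries or interfaces. \emph{Math. Comp.}, 45:279--300, 1985.

\bibitem[Wil00]{Wil00} M.~Williams. Boundary layers and glancing blow-up in nonlinear geometric
optics. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 33:383--432, 2000.

\end{thebibliography}
\end{document}
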